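\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sym}{\mathtt{sym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\nlie}{\mathfrak{n}}
\newcommand{\adiag}{A_{\mathrm{diag}}}
\newcommand{\asub}{A_{\mathrm{sub}}}

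\begin{document}
\title[A short proof of the effective Morales-Ramis-Sim\'o theorem]{Reduced forms from remainders: a short proof of the effective Morales-Ramis-Sim\'o theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a block triangular linear differential system whose diagonal part is in reduced form and has an abelian Lie algebra. A theorem of Aparicio-Monforte, Dreyfus and Weil says that one can compute a unipotent gauge transformation which reduces the whole system; this makes the Morales-Ramis-Sim\'o criterion effective. We give a short proof. Each off-diagonal coefficient is replaced, once, by a remainder modulo the image of an operator $y\mapsto y'-\mu y$, and differentiating a linear relation shows that the result is reduced. The proof needs neither the Kolchin-Kovacic existence theorem nor a $C_1$ base field, and it repairs a defect of the original procedure.
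\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let
$$(X_H):\qquad \dot q_i=\frac{\partial H}{\partial p_i},\qquad \dot p_i=-\frac{\partial H}{\partial q_i},\qquad i=1,\dots,d,$$
be a complex Hamiltonian system. It is \emph{Liouville integrable} if it has $d$ independent meromorphic first integrals whose Poisson brackets vanish. Expanding the flow along a particular solution produces linear differential systems $(\mathrm{VE}_p)$, $p\geq1$, the \emph{variational equations}. By the theorem of Morales, Ramis and Sim\'o \cite{MRS}, integrability forces the differential Galois group of every $(\mathrm{VE}_p)$ to have an abelian Lie algebra.

To test this condition, one may put $(\mathrm{VE}_p)$ in \emph{reduced form}: one changes the unknowns so that the matrix of the system belongs to the Lie algebra of the Galois group. It then suffices to check whether finitely many constant matrices commute. Passing from order $p-1$ to order $p$ leads to a system $Y'=AY$, over a differential field $\kk$, with
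\begin{equation}\label{eq:shape}
A=\adiag+\asub,\qquad
\adiag=\left(\begin{array}{c|c}D_1&0\\\hline 0&D_2\end{array}\right),\qquad
\asub=\left(\begin{array}{c|c}0&0\\\hline S&0\end{array}\right),
\end{equation}
where $Y'=\adiag Y$ is in reduced form and has an abelian Lie algebra.

Aparicio-Monforte and Weil \cite{AW11} gave a partial reduction of such systems and conjectured that it was complete. The main result of Aparicio-Monforte, Dreyfus and Weil \cite[Theorems 3.3 and 3.11]{ADW} is that a full reduction is achieved by a matrix $\id+\sum f_iB_i$, where the $B_i$ are constant off-diagonal matrices and the $f_i$ are computed from first order scalar equations. Non-abelian diagonal parts, which we do not consider, are studied in \cite{CW,DW}. The proofs in \cite{ADW,DW} first obtain some reduction matrix from the Kolchin-Kovacic theorem, over a $C_1$ field, after checking that the Galois group is connected. They then modify this matrix to make it unipotent. Finally, they follow the associated Lie algebra along a flag, in order to show that the output of the algorithm cannot be reduced further.
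\medskip

Our proof replaces these three stages by a sufficient condition which can be read on the entries of the matrix. For $\mu\in\kk$, let $R_\mu$ be a space of \emph{remainders}, that is, a vector space over the constants which contains no non-zero element $y'-\mu y$ with $y\in\kk$. Proposition \ref{prop:key} says:
\begin{quote}
\emph{a triangular system is in reduced form if its diagonal $(\lambda_1,\dots,\lambda_n)$ is, and if its entry in position $(a,b)$ lies in $R_{\lambda_a-\lambda_b}$ for all $a>b$.}
\end{quote}
The algorithm is then immediate. We visit the coefficients in order, and each one is either moved into the relevant $R_\mu$ or added to it. The existence of the reduction matrix and the correctness of the algorithm are thus proved together (Theorem \ref{thm:main}).

The hypotheses, the shape of the reduction matrix and the basic computations are those of \cite{ADW}, except that the $C_1$ assumption is dropped. The procedure itself has to be slightly different. The one described in \cite[\S3.4]{ADW} only tries to cancel coefficients, and Section \ref{sec:ex} gives a variational equation on which its output is not reduced. So the assertion that we prove is that the reduction matrix exists and is computable by these means; the assertion that this particular procedure always finds it is false.
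\medskip

Several ideas come from earlier work. Differentiating a shortest relation is the classical method behind the Kolchin-Ostrowski theorem \cite{Kol}. The closest model for our Proposition \ref{prop:key} is the independence theorem for iterated integrals of Deneufch\^atel, Duchamp, Hoang Ngoc Minh and Solomon \cite{DDMS}, which corresponds to a zero diagonal; we adapt their argument to allow exponential weights. Independence modulo the image of $y\mapsto y'-\mu y$ already occurs in Kovacic's work on the inverse problem for solvable groups \cite{Kov}. Treating one coefficient at a time, and keeping its part with simple poles when $\mu=0$ and $\kk=\mathbb{C}(x)$, is done in \cite{AW11}. Lemma \ref{lem:disjoint} is a variant of the characterizations of reduced forms in \cite{ACW,BCDW}. The gauge formula, the triangular basis and the Wronskian device of Section \ref{sec:red} are in \cite[Proposition 3.6, Lemmas 3.7 and 3.9]{ADW}. We prove all that we use of these results, and take for granted only the textbook facts listed in \S\ref{sec:galois}.
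\medskip

\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} fixes the setting and expresses reducedness as linear disjointness. The theorem is proved in Section \ref{sec:red} and applied to variational equations in Section \ref{sec:ve}. Section \ref{sec:ex}, on which no proof depends, compares the two procedures. Statements of \cite{ADW} are numbered as in its arXiv version.

\section{Differential Galois Groups and Reduced Forms}\label{sec:prelim}

\subsection{The Base Field}\label{sec:field}
Throughout, $\kk$ is a differential field of characteristic zero whose field of constants $\CC$ is algebraically closed. For a $\CC$-vector space $V$, we write $V(\kk)=V\otimes_\CC\kk$.

Statements about computability are made in the setting of \cite{ADW}. We can compute in $\kk$ (field operations, derivation, equality test, eigenvalues of constant matrices), and we can compute a basis of the solutions in $\kk$ of a scalar linear differential equation. This holds for $\overline{\mathbb{Q}}(x)$; see \cite{Si} for other fields. Linear relations over $\CC$ between elements of $\kk$ are found with Wronskians. Statements of existence do not require these assumptions.

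\subsection{Picard-Vessiot Theory}\label{sec:galois}
For an $n\times n$ matrix $A$ over $\kk$, let $[A]$ denote the system $Y'=AY$. The substitution $Z=PY$, with $P\in\GL_n(\kk)$, changes $A$ into
$$P[A]=PAP^{-1}+P'P^{-1}.$$
Let $K=\kk(U)$ be a Picard-Vessiot extension, where $U$ is a fundamental matrix. The choice of $U$ embeds the differential Galois group $G$ in $\GL_n(\CC)$, and $\glie$ denotes its Lie algebra. Let $X$ be a matrix of indeterminates. Give $\kk[X,1/\det X]$ the derivation $X'=AX$, and let $I$ be the ideal of its elements which vanish at $U$. We use the following facts from \cite[Proposition 1.20, Theorem 1.28, Corollary 1.30, Proposition 1.31(1)]{PS}.
\begin{enumerate}
\item[(F1)] The maximal differential ideals of $\kk[X,1/\det X]$ are the ideals $I$ attached to the various fundamental matrices in $\GL_n(K)$. They are prime, of dimension $\dim G$.
\item[(F2)] The zero set of $I$ in $\GL_n(\overline{\kk})$ is a single coset $z\,G(\overline{\kk})$.
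\item[(F3)] If $\hlie$ is the Lie algebra of an algebraic subgroup of $\GL_n(\CC)$ and $A\in\hlie(\kk)$, then $\glie$ is contained in a conjugate of $\hlie$.
\end{enumerate}

\subsection{Reduced Forms}\label{sec:reduced}
The system $[A]$ is \emph{in reduced form}, or \emph{reduced}, if $A\in\glie(\kk)$ for some choice of $U$. This property is preserved by constant conjugation.

Write $A=\sum g_\alpha M_\alpha$, with constant matrices $M_\alpha$ and with $g_\alpha\in\kk$ linearly independent over $\CC$. This is a \emph{Wei-Norman decomposition}. If $[A]$ is reduced, the $M_\alpha$ lie in $\glie$, and (F3) shows that $\glie$ is the smallest algebraic Lie algebra containing them. In that case, \emph{$\glie$ is abelian if and only if the $M_\alpha$ commute}. Indeed, commuting matrices generate a commutative unital algebra, which is the Lie algebra of its group of units.

Let $\CC(U)\subset K$ be the field generated over $\CC$ by the entries of $U$. It does not depend on the choice of $U$ in $\GL_n(K)$.

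\begin{lemma}\label{lem:disjoint}
The system $[A]$ is reduced if and only if $\CC(U)$ and $\kk$ are linearly disjoint over $\CC$.
\end{lemma}

\begin{proof}
Put $I_0=I\cap\CC[X,1/\det X]$. Linear disjointness means that $I=\kk I_0$.

Suppose that $I=\kk I_0$. The prime ideal $I_0$ has a zero $c\in\GL_n(\CC)$. Replacing $U$ by $Uc^{-1}$, we may assume that $c=\id$. By (F2), the zero set of $I$ is then $G(\overline{\kk})$, so $I_0$ is the ideal of $G$. For $\varphi\in I_0$, the derivative $d\varphi_X(AX)$ lies in $I$ and therefore vanishes at $X=\id$. Thus $d\varphi_{\id}(A)=0$ for all $\varphi\in I_0$, which says that $A\in\glie(\kk)$.

Conversely, suppose that $A\in\glie(\kk)$, and let $J\subset\CC[X,1/\det X]$ be the ideal of the identity component $G^\circ$. The ideal $\kk J$ is prime, of dimension $\dim G$. It is differential, because the vector fields $X\mapsto MX$, $M\in\glie$, are tangent to $G^\circ$. By (F1), a maximal differential ideal containing $\kk J$ has the same dimension, and so equals $\kk J$. Hence $I=\kk J$ for a suitable $U$.
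\end{proof}

\section{Reduction of Block Triangular Systems by Remainders}\label{sec:red}

Let $A$ be as in \eqref{eq:shape}, and let $\adiag=\sum g_\alpha M_\alpha$ be a Wei-Norman decomposition. Let $\nlie$ be the smallest $\CC$-vector space of constant matrices such that $\asub\in\nlie(\kk)$ and $[M_\alpha,\nlie]\subset\nlie$ for all $\alpha$. It is computed by linear algebra, and its elements vanish outside the lower left block. This is the off-diagonal Lie algebra in which the reduction of \cite{ADW} takes place (see Remark \ref{rem:stable}). Our goal in this section is the following theorem.

\begin{theorem}\label{thm:main}
Assume that $[\adiag]$ is reduced and has an abelian Lie algebra. Then there is $F\in\nlie(\kk)$ such that $(\id+F)[A]$ is in reduced form. Such an $F$ can be computed by linear algebra and by solving in $\kk$ at most $\dim\nlie$ scalar equations $y'=\mu y+\sum c_jw_j$, where $\mu,w_j\in\kk$ are given and the $c_j$ are unknown constants.
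\end{theorem}

\subsection{A Sufficient Condition for Reduced Form}

\begin{definition}
A \emph{family of remainders} $(L,R)$ consists of an additive subgroup $L$ of $\kk$ and of finite dimensional $\CC$-subspaces $R_\mu\subset\kk$, $\mu\in L$, almost all zero, such that for all $\mu\in L$ and $y\in\kk$:
\begin{enumerate}
\item[(R1)] if $y'=\mu y$ and $y\neq0$, then $\mu=0$;
\item[(R2)] if $y'-\mu y\in R_\mu$, then $y'-\mu y=0$.
\end{enumerate}
A matrix $T$ is \emph{adapted} to $(L,R)$ if it is lower triangular, its diagonal entries $\lambda_a$ lie in $L$, and $T_{ab}\in R_{\lambda_a-\lambda_b}$ for all $a>b$.
\end{definition}

\begin{proposition}\label{prop:key}
If $T$ is adapted to a family of remainders, then $[T]$ is reduced.
\end{proposition}

\begin{proof}
Let $K=\kk(U)$ be a Picard-Vessiot extension for $[T]$. Call a list $u_1,\dots,u_m$ of elements of $K$, with weights $\mu_1,\dots,\mu_m\in L$, a \emph{chain} if, for every $i$,
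$$u_i'=\mu_iu_i+\sum_{j<i}r_{ij}u_j\qquad\text{with } r_{ij}\in R_{\mu_i-\mu_j}.$$
The list $(1)$ and the columns of $U$ are chains. Two chains put end to end form a chain. By the Leibniz rule, so do the products $u_iv_j$ of the terms of two chains, when they are ordered lexicographically and their weights are added. Hence every finite subset of $\CC[U]$ lies in the $\CC$-span of a chain. By Lemma \ref{lem:disjoint}, it is enough to show that such a span has a basis which is linearly independent over $\kk$.

Suppose that a chain is linearly dependent over $\kk$, and let $u_i$ be its first term which depends on the previous ones:
$$\sum_{j\leq i}f_ju_j=0,\qquad f_j\in\kk,\quad f_i=1.$$
Differentiate this relation and subtract $\mu_i$ times the relation. The term in $u_i$ disappears. As $u_1,\dots,u_{i-1}$ are independent, we get
\begin{equation}\label{eq:descent}
f_j'-(\mu_i-\mu_j)f_j=-\sum_{l=j+1}^{i}f_l\,r_{lj}\qquad\text{for all } j<i.
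\end{equation}
We claim that $f_j\in\CC$, and that $f_j=0$ unless $\mu_j=\mu_i$. This is true for $j=i$. If it is true for all $l>j$, the right-hand side of \eqref{eq:descent} lies in $R_{\mu_i-\mu_j}$. By (R2), both sides vanish. By (R1), either $f_j=0$, or $\mu_j=\mu_i$ and $f_j'=0$. The claim follows by descending induction.

So $u_i$ is a $\CC$-linear combination of earlier terms \emph{of the same weight}. Substituting this combination in the later equations shows that deleting $u_i$ leaves a chain, with the same $\CC$-span. After finitely many deletions, the chain is linearly independent over $\kk$.
\end{proof}

\subsection{The Remainders of the Diagonal Part}\label{sec:diag}
Under the hypothesis of Theorem \ref{thm:main}, the $M_\alpha$ commute. In each of the two blocks, we separate their joint generalized eigenspaces and triangularize. After this constant block diagonal conjugation, which does not affect the theorem, the Jordan decomposition of $M_\alpha$ is $\Lambda_\alpha+N_\alpha$, with $\Lambda_\alpha$ diagonal and $N_\alpha$ strictly lower triangular. All these matrices commute with one another. Put
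$$\Lambda=\sum g_\alpha\Lambda_\alpha=\diag(\lambda_1,\dots,\lambda_n),\qquad N=\sum g_\alpha N_\alpha,$$
so that $\adiag=\Lambda+N$.

\begin{lemma}\label{lem:diag}
Let $L=\sum\mathbb{Z}\lambda_a$, let $R_0$ be the $\CC$-span of the entries of $N$, and let $R_\mu=0$ for $\mu\neq0$. Then $(L,R)$ is a family of remainders, and $\adiag$ is adapted to it.
\end{lemma}

\begin{proof}
Since $[\Lambda,N_\alpha]=0$, we have $(N_\alpha)_{ab}=0$ unless $\lambda_a=\lambda_b$. So only (R1), and (R2) for $\mu=0$, need a proof.

In an extension of $\kk$ with constants $\CC$, choose $v_\alpha$ with $v_\alpha'=g_\alpha$, and $e_a\neq0$ with $e_a'=\lambda_ae_a$, taking $e_a=e_b$ whenever $\lambda_a=\lambda_b$. The matrices $E=\diag(e_1,\dots,e_n)$, $V=\sum v_\alpha N_\alpha$ and $N=V'$ commute, so $U=E\exp(V)$ is a fundamental matrix of $[\adiag]$. The field $\CC(U)$ contains the $e_a$, which are the diagonal entries of $U$, and the entries of the finite sum $V=\log(E^{-1}U)$. Thus every $\mu\in L$ is $e'/e$ for some non-zero $e\in\CC(U)$, and every $r\in R_0$ is $v'$ for some $v\in\CC(U)$.

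Now $\CC(U)\cap\kk=\CC$ by Lemma \ref{lem:disjoint}. If $\mu=y'/y$ with $y\in\kk$, then $e/y$ is constant, so $e\in\CC(U)\cap\kk$ and $\mu=0$. If $r=y'$ with $y\in\kk$, then $v-y$ is constant, so $v\in\CC(U)\cap\kk$ and $r=0$.
\end{proof}

\subsection{The Reduction Procedure}
The only analytic step is the following one.

\begin{lemma}\label{lem:step}
Given a family of remainders $(L,R)$, $\mu\in L$ and $b\in\kk$, one can compute $f\in\kk$ and enlarge $R_\mu$ so that $(L,R)$ is still a family of remainders and $b+f'-\mu f\in R_\mu$.
\end{lemma}

\begin{proof}
If $b\in R_\mu$, take $f=0$. Otherwise, let $r_1,\dots,r_t$ be a basis of $R_\mu$, and consider
\begin{equation}\label{eq:risch}
y'-\mu y=cb+c_1r_1+\dots+c_tr_t,\qquad y\in\kk,\quad c,c_1,\dots,c_t\in\CC.
\end{equation}
If there is a solution with $c\neq0$, take $f=-y/c$ and leave $R_\mu$ unchanged. If not, $R_\mu+\CC b$ satisfies (R2); replace $R_\mu$ by this space and take $f=0$.

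The $y$ which occur in \eqref{eq:risch} are the solutions in $\kk$ of the scalar linear equation $\mathrm{Wr}(b,r_1,\dots,r_t,y'-\mu y)=0$, where $\mathrm{Wr}$ is the Wronskian. As $c$ depends linearly on $y$, it suffices to examine a basis of these solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operators $\ad\Lambda_\alpha$ and $\ad N_\alpha$ are the semisimple and nilpotent parts of $\ad M_\alpha$, so they preserve $\nlie$. They also commute. Triangularizing the $\ad N_\alpha$ on each joint eigenspace of the $\ad\Lambda_\alpha$, we obtain a basis $B_1,\dots,B_\sigma$ of $\nlie$ with
$$[\Lambda,B_i]=\mu_iB_i,\qquad [N,B_i]\in\sum_{j>i}\kk B_j.$$
The first equality says that $(B_i)_{ab}=0$ unless $\lambda_a-\lambda_b=\mu_i$. In particular, $\mu_i\in L$.

Consider any matrix $T=\adiag+\sum b_jB_j$ with $b_j\in\kk$, and let $f\in\kk$. The block shape gives $B_iB_j=0$ and $B_iTB_i=0$, whence
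\begin{equation}\label{eq:gauge}
(\id+fB_i)[T]=T+(f'-\mu_if)B_i-f\,[N,B_i].
\end{equation}
This transformation replaces $b_i$ by $b_i+f'-\mu_if$ and leaves $\adiag$ and $b_1,\dots,b_{i-1}$ unchanged.

Start from $T=A$ and from the family of Lemma \ref{lem:diag}. For $i=1,\dots,\sigma$ in turn, apply Lemma \ref{lem:step} to $\mu_i$ and to the current coefficient $b_i$, call the result $f_i$, and replace $T$ by $(\id+f_iB_i)[T]$. The spaces $R_\mu$ can only grow, so at the end $b_i\in R_{\mu_i}$ for every $i$. The final matrix $T$ is therefore adapted to the final family, and $[T]$ is reduced by Proposition \ref{prop:key}. The product of the transformations is $\id+F$, with $F=\sum f_iB_i\in\nlie(\kk)$.
\end{proof}

\section{Return to the Variational Equations}\label{sec:ve}

\subsection{From One Order to the Next}
Let $\xi$ be a vector of unknowns, and list its monomials of degree $p$ in lexicographic order. The substitution $\xi\mapsto P\xi$ acts on them by a matrix $\Sym^p(P)$. If $\xi'=A\xi$, they satisfy a linear system with matrix $\sym^p(A)$. It follows that $\Sym^p(P)[\sym^p(A)]=\sym^p(P[A])$.

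Let $\kk$ contain the coefficients of the variational equations of $(X_H)$ along the chosen solution. The matrix $A_p$ of $(\mathrm{VE}_p)$ has the form
$$A_p=\left(\begin{array}{c|c}\sym^p(A_1)&0\\\hline S_p&A_{p-1}\end{array}\right),$$
see \cite{MRS} and \cite[\S2.2]{ADW}. It is thus block lower triangular, with diagonal blocks $\sym^p(A_1),\dots,A_1$. As in \cite[\S2.5]{ADW}, we suppose that a matrix $P_1\in\GL_{2d}(\kk)$ which reduces $[A_1]$ is known. Finding one may require an algebraic extension of the base field, see \cite{AW12,ACW}.

\begin{corollary}\label{cor:next}
Let $p\geq2$, and let $P_{p-1}$ be a block lower triangular gauge transformation with last diagonal block $P_1$. Assume that $P_{p-1}[A_{p-1}]$ is in reduced form, with an abelian Lie algebra. Then one can compute $P_p$, of the same kind, such that $P_p[A_p]$ is in reduced form, and one can decide whether the Lie algebra of $(\mathrm{VE}_p)$ is abelian.
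\end{corollary}

\begin{proof}
Let $Q=\diag(\Sym^p(P_1),P_{p-1})$, and write $A=Q[A_p]$ as in \eqref{eq:shape}. Choose a block lower triangular fundamental matrix $W$ for $P_{p-1}[A_{p-1}]$. Its last diagonal block $W_1$ is a fundamental matrix for $P_1[A_1]$, so $U=\diag(\Sym^p(W_1),W)$ is one for $\adiag$. We have $\CC(U)=\CC(W)$ and $\kk(U)=\kk(W)$. The first equality and Lemma \ref{lem:disjoint} show that $[\adiag]$ is reduced. The second shows that its Lie algebra is abelian. Take $P_p=(\id+F)Q$, with $F$ given by Theorem \ref{thm:main}, and test abelianity as in \S\ref{sec:reduced}.
\end{proof}

\subsection{All Orders at Once}
In fact, only the hypothesis at order one is needed.

\begin{corollary}\label{cor:all}
Assume that $P_1[A_1]$ is in reduced form, with an abelian Lie algebra. Then, for every $p$, one can compute a reduced form of $(\mathrm{VE}_p)$ over $\kk$ and decide whether its Lie algebra is abelian.
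\end{corollary}

\begin{proof}
Apply \S\ref{sec:diag} to $P_1[A_1]$, regarded as a single block. After multiplying $P_1$ by a constant matrix, $P_1[A_1]$ is lower triangular, with diagonal entries in a group $L$ which satisfies (R1). The same is then true of its symmetric powers, and hence of
$$T=\diag(\Sym^p(P_1),\dots,P_1)[A_p].$$
Let $\lambda_a$ be the diagonal entries of $T$, and let $E_{ab}$ denote the matrix units. For $a>b$, we have $E_{ab}TE_{ab}=0$, so $(\id+fE_{ab})[T]=T+f'E_{ab}+f[E_{ab},T]$. This adds $f'-(\lambda_a-\lambda_b)f$ to $T_{ab}$. Every other entry that changes is strictly farther below the diagonal. Start with all $R_\mu=0$, and apply Lemma \ref{lem:step} to the entries $T_{ab}$ in order of increasing $a-b$. The resulting matrix is adapted, and Proposition \ref{prop:key} applies.
\end{proof}

\section{An Example}\label{sec:ex}

Take $\kk=\overline{\mathbb{Q}}(x)$ and
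$$H=p_1+\frac{p_2^2}{2q_1}+\Big(1+\frac1{q_1}\Big)\frac{p_2^3}{3},$$
with the solution $(q_1,q_2,p_1,p_2)=(x,0,0,0)$, where $x$ is the time.

\subsection{The First Two Variational Equations}
Perturb this solution by $\varepsilon\xi+\varepsilon^2\eta$. The components of $\xi$ and $\eta$ with a non-zero derivative are given by
$$\xi_2'=\frac{\xi_4}{x},\qquad
\eta_2'=\frac{\eta_4}{x}+\Big(1+\frac1x\Big)\xi_4^2-\frac{\xi_1\xi_4}{x^2},\qquad
\eta_3'=\frac{\xi_4^2}{2x^2}.$$
In the unknowns $(\xi_i\xi_j,\eta_l)$, the second variational equation has matrix
$$A_2=\frac1x\,M+\Big(1+\frac1x\Big)B_1+\frac1{x^2}\,B_2.$$
Here $M=\diag(\sym^2(E_{24}),E_{24})$ is nilpotent, and $B_1,B_2$ are the independent constant off-diagonal matrices read from the equations above. Since $\eta_4$, $\xi_4^2$ and $\xi_1\xi_4$ have zero derivative, $MB_i=B_iM=0$. The diagonal part $M/x$ is reduced by Proposition \ref{prop:key}, and its Lie algebra is abelian. We have $\nlie=\CC B_1\oplus\CC B_2$, $L=0$ and $R_0=\CC\cdot\frac1x$.

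We may take $f_1=-x$ and $f_2=1/x$ in the proof of Theorem \ref{thm:main}, which gives the reduced form
$$\Big(\id-xB_1+\frac1xB_2\Big)[A_2]=\frac1x\,(M+B_1).$$
The Picard-Vessiot extension is $\kk(\log x)$, and $\dim\glie=1$.

\subsection{Comparison with the Original Procedure}
On this system, the procedure of \cite[\S3.4]{ADW} has one eigenvalue and one level to treat. It solves
$$y'=c_1\Big(1+\frac1x\Big)+\frac{c_2}{x^2}$$
in $\kk$, which forces $c_1=0$ and $y\in\CC+\CC\cdot\frac1x$. Its gauge transformation has constant combinations of these $y$ as coefficients. The coefficient of $B_1$ in its output is therefore $1+1/x+c/x^2$ for some $c\in\CC$, while that of $M$ is $1/x$. These two functions are independent over $\CC$ and $\dim\glie=1$, so the output is not reduced.

The point is that a coefficient which cannot be cancelled may still be moved into the span of coefficients already present. This is the role of the terms $c_jr_j$ in \eqref{eq:risch}.

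\begin{remark}\label{rem:stable}
The off-diagonal algebra is denoted by $\mathrm{Lie_{alg}}(\asub)$ in \cite{ADW}, where it is used throughout as a space stable under brackets with the diagonal part. Our $\nlie$ is the smallest such space. Stability cannot be omitted. Consider
$$A=\frac1xE_{32}+\Big(1+\frac1x\Big)E_{21},$$
with blocks of sizes $1$ and $2$. Our procedure uses both $E_{21}$ and $E_{31}$, and yields $\frac1x(E_{32}+E_{21})$, so $\dim\glie=1$. On the other hand, $(\id+fE_{21})[A]$ has the entries $1/x$, $-f/x$ and $1+1/x+f'$. They cannot all be constant multiples of $1/x$, so $E_{21}$ alone does not suffice.

This system also shows that the difference between the two procedures can affect the final test. No non-zero constant multiple of $1+1/x$ has a primitive in $\kk$, so the procedure of \cite{ADW} leaves the coefficient of $E_{21}$ unchanged. The Wei-Norman matrices of its output then fail to commute, although $\glie$ is abelian.
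\end{remark}

\section{Conclusion}

The effective Morales-Ramis-Sim\'o theorem comes down to the descending induction on \eqref{eq:descent} and one pass through the coefficients. Abelianity is used only to make the system triangular and to provide the first remainders, and the Hamiltonian structure is not used at all. Corollaries \ref{cor:next} and \ref{cor:all} therefore hold for the variational equations of an arbitrary vector field. Like the original theorem, they settle each given order $p$ and give no bound on the order at which an obstruction to integrability may first appear.

\begin{thebibliography}{BCDW20}

\bibitem[ACW13]{ACW} A.~Aparicio-Monforte, E.~Compoint and J.-A.~Weil, \emph{A characterization of reduced forms of linear differential systems}, J. Pure Appl. Algebra \textbf{217} (2013), 1504--1516.

\bibitem[ADW16]{ADW} A.~Aparicio-Monforte, T.~Dreyfus and J.-A.~Weil, \emph{Liouville integrability: an effective Morales-Ramis-Sim\'o theorem}, J. Symbolic Comput. \textbf{74} (2016), 537--560; arXiv:1505.02808.

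\bibitem[AW11]{AW11} A.~Aparicio-Monforte and J.-A.~Weil, \emph{A reduction method for higher order variational equations of Hamiltonian systems}, Contemp. Math. \textbf{549}, Amer. Math. Soc., 2011; arXiv:1206.6345.

\bibitem[AW12]{AW12} A.~Aparicio-Monforte and J.-A.~Weil, \emph{A reduced form for linear differential systems and its application to integrability of Hamiltonian systems}, J. Symbolic Comput. \textbf{47} (2012), 192--213.

\bibitem[BCDW20]{BCDW} M.~Barkatou, T.~Cluzeau, L.~Di Vizio and J.-A.~Weil, \emph{Reduced forms of linear differential systems and the intrinsic Galois-Lie algebra of Katz}, SIGMA \textbf{16} (2020), 054.

\bibitem[CW18]{CW} G.~Casale and J.-A.~Weil, \emph{Galoisian methods for testing irreducibility of order two nonlinear differential equations}, Pacific J. Math. \textbf{297} (2018), 299--337.

\bibitem[DDMS11]{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp, Hoang Ngoc Minh and A.~I.~Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, Lecture Notes in Comput. Sci. \textbf{6742}, Springer, 2011; arXiv:1101.4497.

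\bibitem[DW22]{DW} T.~Dreyfus and J.-A.~Weil, \emph{Computing the Lie algebra of the differential Galois group: the reducible case}, J. Symbolic Comput. \textbf{112} (2022), 122--163; arXiv:1904.07925.

\bibitem[Kol68]{Kol} E.~R.~Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem[Kov69]{Kov} J.~Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. (2) \textbf{89} (1969), 583--608.

\bibitem[MRS07]{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 845--884.

\bibitem[PS03]{PS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\bibitem[Sin91]{Si} M.~F.~Singer, \emph{Liouvillian solutions of linear differential equations with Liouvillian coefficients}, J. Symbolic Comput. \textbf{11} (1991), 251--273.

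\end{thebibliography}
\end{document}
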